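\documentclass{amsart}
\usepackage{amssymb,amsmath,enumerate}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\DeclareMathOperator{\supp}{supp}
\newcommand{\R}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\cF}{\mathcal F}
\newcommand{\cU}{\mathcal U}
\newcommand{\cN}{\mathcal N}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Commutators with arbitrary homogeneous kernels]{Necessity of BMO for commutators of multilinear operators with arbitrary homogeneous kernels}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the homogeneous convolution kernels, singular measures and distributions included, for which the boundedness of a commutator forces its symbol into BMO. They are exactly the kernels whose support, projected onto the commuted variable, spans $\R^n$. This holds for $m$-linear operators, commutators of every order, complex measurable symbols, and all exponents allowed by scaling. We also complete the description of the bounded commutators of non-degenerate multilinear Calder\'on--Zygmund operators, where a new threshold appears for target exponents below one.
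\end{abstract}

\maketitle

\section{Introduction and statements of main results}

Given a locally integrable function $b$ on $\R^n$ and an axis-parallel cube $Q$, write $b_Q$ for the mean of $b$ on $Q$. The space BMO is defined by the finiteness of
$$\|b\|_*=\sup_Q\frac1{|Q|}\int_Q|b-b_Q|.$$
By work of Coifman, Rochberg and Weiss \cite{CRW}, Janson \cite{J} and Uchiyama \cite{U}, this quantity is comparable to the $L^p$ norm of the commutator $[b,T]f=bTf-T(bf)$ when $T$ is a nonzero singular integral with a smooth homogeneous kernel. Chaffee \cite{Ch} obtained the lower bound for the bilinear commutator
$$[b,T]_1(f,g)=bT(f,g)-T(bf,g).$$
In his theorem the convolution kernel $K$ is homogeneous of degree $\alpha-2n$, the function $1/K$ has an absolutely convergent Fourier series on some ball, and the commutator maps $L^{p_1}\times L^{p_2}$ into $L^q$ with $\frac1q=\frac1{p_1}+\frac1{p_2}-\frac\alpha n<1$.

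These hypotheses have since been relaxed. Guo, Lian and Wu \cite{GLW} reached $q\le1$ for regular kernels. Hyt\"onen \cite{H} treated linear operators with non-degenerate Calder\'on--Zygmund kernels, or with kernels $\Omega(u)|u|^{-n}$ where $0\ne\Omega\in L^1(S^{n-1})$. Oikari \cite{O1} extended this to bilinear operators, and his paper is the closest to ours. With $\frac1p=\frac1{p_1}+\frac1{p_2}$, he found that $b$ must be in BMO if $q=p$, H\"older continuous if $q>p$, and in a Lebesgue space modulo constants if $1\le q<p$. The range $q<\min(1,p)$ was left open. Zeng \cite{Z} treated the part $\frac1q<1+\frac1{p_2}$ of it, for real $b$ and under a stronger non-degeneracy condition. Recently J.~Li and K.~Li \cite{LL} proved the BMO bound for iterated commutators with complex symbols and Hyt\"onen's kernels. All these arguments use a region where the kernel is a function close to a nonzero constant, pointwise or on average. For kernels carried by null sets there are results on particular operators, notably Hilbert transforms along monomial curves \cite{O2,LMO,LZ}.

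We remove every regularity assumption on the homogeneous kernel and find a condition that is both necessary and sufficient. We also settle the remaining range of exponents for Calder\'on--Zygmund operators.

The statements need some definitions. By symmetry we commute in the first variable only. Let $m\ge1$ and $\cF=L^\infty_c(\R^n)\times C_c^\infty(\R^n)^{m-1}$. An \emph{operator} is an $m$-linear map $T$ from $\cF$ to measurable functions; no continuity is assumed. For measurable $b:\R^n\to\CC$, let $\cF_b$ consist of the $\vec f\in\cF$ such that $b$ is bounded on $\{f_1\ne0\}$. The commutator of order $k\ge1$ is
$$T_b^k(\vec f)=\sum_{j=0}^k(-1)^j\binom kj b^{k-j}\,T(b^jf_1,f_2,\dots,f_m),\qquad \vec f\in\cF_b.$$
Thus $T^1_b=[b,T]_1$, and $T_b^k$ is unchanged when a constant is added to $b$. Given $0<p_1,\dots,p_m,q\le\infty$, we put $\frac1p=\sum_i\frac1{p_i}$ and let $N$ be the least constant such that
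$$\|T_b^k(\vec f)\|_{L^q}\le N\prod_{i=1}^m\|f_i\|_{L^{p_i}},\qquad\vec f\in\cF_b.$$

Let $\cU=\{u=(u_1,\dots,u_m)\in(\R^n)^m:u_1\neq0\}$. A distribution $K$ on $\cU$ is the \emph{convolution kernel} of $T$ if, for every $\vec f\in\cF$, the function $T(\vec f)$ is locally integrable outside $\supp f_1$ and
\begin{equation}\label{kernel}
\int T(\vec f)\,h=\Big\langle K(u),\int h(x)\prod_{i=1}^mf_i(x-u_i)\,dx\Big\rangle,\qquad h\in C_c^\infty(\R^n\setminus\supp f_1).
\end{equation}
The substitution $y=x-u_1$ shows that the inner integral belongs to $C_c^\infty(\cU)$. The kernel is homogeneous of degree $\alpha-mn$, where $\alpha\in\R$, if $\langle K,\varphi(\cdot/t)\rangle=t^\alpha\langle K,\varphi\rangle$ for all $t>0$. We call it \emph{spanning} if
$$\operatorname{span}\{u_1:u\in\supp K\}=\R^n.$$
Implied constants never depend on $b$.

\begin{theorem}\label{main}
Let $T$ have a convolution kernel $K$ homogeneous of degree $\alpha-mn$. Let $k\ge1$, $0<p_1,\dots,p_m,q\le\infty$, and $\beta=\frac np-\frac nq-\alpha$. If $K$ is spanning, then the following hold for every measurable $b:\R^n\to\CC$ with $N<\infty$.
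\begin{enumerate}[\upshape(i)]
\item If $\beta=0$, then $b\in\mathrm{BMO}$ and $\|b\|_*^k\lesssim N$.
\item If $\beta>0$, then $|b(x)-b(y)|^k\lesssim N|x-y|^\beta$ after a change on a null set. In particular, $b$ is constant if $\beta>k$.
\item If $\alpha=0$, $q<p$ and all $p_i$ are finite, then $\|b-c\|_{L^{ks}}^k\lesssim N$ for some $c\in\CC$, where $\frac1s=\frac1q-\frac1p$.
\end{enumerate}
In {\upshape(i)} and {\upshape(ii)}, $L^q$ may be replaced by $L^{q,\infty}$. If $K$ is not spanning, then all three conclusions fail: there is a locally bounded $b\notin\mathrm{BMO}$ with $T_b^k=0$ for every $k$.
\end{theorem}

Every nonzero locally integrable kernel is spanning, so part (i) contains Chaffee's theorem without its conditions on $1/K$ and on $q$. It also applies to kernels $\Omega(u)|u|^{\alpha-mn}$ in which $\Omega$ is a singular measure on the sphere, and to all bounded Fourier multipliers homogeneous of degree zero (Corollary \ref{mult}). Non-isotropic dilations are treated in Corollary \ref{aniso}.

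Our second theorem includes kernels that are not of convolution type. For $w=(x,y_1,\dots,y_m)$ put $d(w)=\sum_i|x-y_i|$. Following \cite{H,O1}, we call a function $K$ on $\{d>0\}$ a \emph{non-degenerate kernel} if, for some $c_0,C_0>0$:
\begin{itemize}
\item $|K(w)|\le C_0d(w)^{-mn}$;
\item for each $\eta>0$ there is $\eps>0$ such that $|K(w)-K(w')|\le\eta\, d(w)^{-mn}$ whenever $|w-w'|\le\eps d(w)$;
\item for all $y_1\in\R^n$ and $t>0$ there are $x,y_2,\dots,y_m$ such that $d(w)\ge t$ and $|K(w)|\ge c_0t^{-mn}$.
\end{itemize}

\begin{theorem}\label{second}
Suppose that, for a.e.\ $x\notin\supp f_1$, the value $T(\vec f)(x)$ is the integral of $\prod_if_i(y_i)$ against either
\begin{enumerate}[\upshape(a)]
\item $K(x-y_1,\dots,x-y_m)$, with $0\neq K\in L^1_{\rm loc}(\cU)$ homogeneous of degree $-mn$, or
\item a non-degenerate kernel $K(x,y_1,\dots,y_m)$.
\end{enumerate}
Then {\upshape(i)--(iii)} hold with $\alpha=0$. Moreover, if all $p_i$ are finite, $p_1>1$, and
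\begin{equation}\label{threshold}
\frac1q\ge1+\frac1{p_2}+\dots+\frac1{p_m},
\end{equation}
then $N<\infty$ only when $b$ is constant.
\end{theorem}

For Calder\'on--Zygmund operators and $k=1$ these necessary conditions are also sufficient (Corollary \ref{cz}). So the characterization by $L^s$ continues below $q=1$ until \eqref{threshold} is reached, and is false from there on.

\section{Proofs of the theorems}

Both theorems rest on one local estimate. As in \cite{LOR}, we measure $b$ by the local oscillation of John and Str\"omberg \cite{S}. For $0<\lambda<1$ it is
$$\omega_\lambda(b;Q)=\min\big\{t\ge0:\ |\{x\in Q:|b(x)-c|>t\}|\le\lambda|Q|\text{ for some }c\in\CC\big\}.$$
The minimum exists by Fatou's lemma, since the constants $c$ stay bounded along a minimizing sequence. Fix $k\ge1$ and $0<r\le1$, and set
$$\cN(b,Q)=\sup\Big\{\Big(\frac1{|Q|}\int_{Q\setminus\supp f_1}|T_b^k(\vec f)|^r\Big)^{1/r}:\ \vec f\in\cF_b,\ |f_i|\le\chi_Q\Big\}.$$
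We write $\ell(Q)$ for the side length of $Q$ and $RQ$ for its concentric dilate.

\begin{proposition}\label{local}
Let $T$ have a spanning convolution kernel homogeneous of degree $\alpha-mn$, or let $T$ be as in Theorem \ref{second}(b) and $\alpha=0$. Given $k$, $r$ and $\lambda$, there are $R,C\ge1$ such that, for all measurable $b$ and all cubes $Q$,
$$\omega_\lambda(b;Q)^k\le C\,\ell(Q)^{-\alpha}\cN(b,RQ).$$
\end{proposition}

The proof first replaces $b$ by a bounded function $F(b)$ and the commutator of order $k$ by one of order one. It then uses homogeneity to show that bounded functions which almost commute with $T$ are almost constant.

We begin with a form of the randomization used in \cite{H,O1}.

\begin{lemma}\label{signs}
Let $S$ be $j$-linear on a product of linear spaces of functions, with $\|S(\vec f)\|_q\le C_S\prod_i\|f_i\|_{p_i}$, where $0<q<\infty$ and $0<p_i\le\infty$. For every finite family of tuples $\vec f^{\,\iota}$,
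$$\Big\|\max_\iota|S(\vec f^{\,\iota})|\Big\|_q\le2^{j/q}C_S\prod_i\Big\|\sum_\iota|f_i^\iota|\Big\|_{p_i}.$$
\end{lemma}

\begin{proof}
Put $g_i=\sum_\iota\eps_{i,\iota}f_i^\iota$ with independent random signs. For a random sign $\eps$ and $z,a\in\CC$ we have $\mathbb E|z+\eps a|^q\ge\frac12|a|^q$. Using this once in each variable gives $\mathbb E|S(\vec g)(x)|^q\ge2^{-j}|S(\vec f^{\,\iota})(x)|^q$ for every $\iota$. Take the maximum and integrate.
\end{proof}

Call $F:\CC\to\CC$ \emph{admissible} if $|F|\le1$ and $|F(z)-F(w)|\le|z-w|$. The next lemma is in the spirit of the commutator estimates for functions of normal operators in \cite{APPS}. Its hypothesis, however, is only an $L^r$ bound on a commutator of order $k$.

\begin{lemma}\label{transfer}
Let $X,Y\subset\R^n$ have finite measure and let $A:L^2(Y)\to L^2(X)$ be bounded and linear. Suppose that $\|A_b^kf\|_{L^r(X)}\le\delta\|f\|_\infty$ whenever $f\in L^\infty(Y)$ and $b$ is bounded on $\{f\ne0\}$. Then for admissible $F$, all $|f|\le\chi_Y$ and all $\rho>0$,
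$$\|[F(b),A]f\|_{L^r(X)}\le C_{k,r}\Big(\rho\,\|A\|\,|X|^{\frac1r-\frac12}|Y|^{\frac12}+\rho^{-k}\delta\Big).$$
\end{lemma}

\begin{proof}
By $L^2$ continuity we may assume that $b$ is bounded on $\{f\ne0\}$. For $i\ge0$ let $\cD_i$ be the standard grid of half-open squares of side $2^i\rho$ in $\CC$. A square $P$ has center $c_P$ and parent $\widehat P$, and $3P$ is the union of $P$ and its eight neighbors. Put $f_P=\chi_P(b)f$ and
$$A_if=\sum_{P\in\cD_i}\chi_{3P}(b)\,Af_P.$$
These sums are finite, and for a.e.\ $x$ we have $A_if(x)=Af(x)$ once $i$ is large. Also,
\begin{equation}\label{whitney}
A_{i+1}f-A_if=\sum_{P\in\cD_i}\chi_{3\widehat P\setminus3P}(b)\,Af_P,
\end{equation}
with at most $36$ nonzero terms at each point.

Let $P$ have side $\ell=2^i\rho$ and put $\tilde b=b-c_P$. Then $|\tilde b|\le\ell$ where $b\in P$, and $|\tilde b|\ge3\ell/2$ on $X_P=\{x\in X:b(x)\notin3P\}$. We claim that
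\begin{equation}\label{divide}
Af_P=\sum_{l\ge0}\binom{k+l-1}l\,\tilde b^{-k-l}A_b^k(\tilde b^lf_P)\quad\text{on }X_P.
\end{equation}
Indeed, the functions $v_l=\tilde b^{-l}A(\tilde b^lf_P)$ have norm $O((2/3)^l)$ in $L^2(X_P)$, and the right side equals $\sum_l\binom{k+l-1}l\sum_j(-1)^j\binom kjv_{l+j}$. This series converges absolutely, and its sum is $v_0$ because $(1-z)^{-k}(1-z)^k=1$.

With $f_{P,l}=\ell^{-l}(b-c_P)^lf_P$, identities \eqref{whitney} and \eqref{divide} give
$$|A_{i+1}f-A_if|\le36\,\ell^{-k}\sum_{l\ge0}\binom{k+l-1}l\Big(\frac23\Big)^l\max_{P\in\cD_i}|A_b^kf_{P,l}|.$$
Since $\sum_P|f_{P,l}|\le1$, Lemma \ref{signs} bounds the $L^r(X)$ quasi-norm of each maximum by $2^{1/r}\delta$. Summing $r$-th powers in $l$ and $i$, we obtain $\|(A-A_0)f\|_{L^r(X)}\le C\rho^{-k}\delta$. The same holds for $F(b)f$ in place of $f$, so
$$\|[F(b),A-A_0]f\|_{L^r(X)}\le C\rho^{-k}\delta.$$

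The remaining part is
$$[F(b),A_0]f=\sum_{P\in\cD_0}\chi_{3P}(b)\,[F(b)-F(c_P),A]f_P.$$
By the Lipschitz condition, the term indexed by $P$ has $L^2$ norm at most $3\rho\|A\|\|f_P\|_2$. At most nine terms are nonzero at each point, so the sum has $L^2$ norm at most $9\rho\|A\||Y|^{1/2}$. H\"older's inequality finishes the proof.
\end{proof}

\begin{lemma}\label{detect}
If $\omega_\lambda(b;Q)>1$, there is an admissible $F$ such that $\frac1{|Q|}\int_Q|F(b)-c|\ge c_1\lambda$ for all $c\in\CC$. Here $c_1>0$ is an absolute constant.
\end{lemma}

\begin{proof}
The pairs $(x,y)\in Q^2$ with $|b(x)-b(y)|>1$ have measure at least $\lambda|Q|^2$. For such a pair, the real or the imaginary part $a$ of $b(x)-b(y)$ satisfies $|a|\ge\frac12$. Then $\int_0^1|e^{ita}-1|\,dt\ge1-\frac{\sin a}a\gtrsim1$. By Fubini's theorem, one of the functions $F(z)=e^{it\operatorname{Re}z}$ or $e^{it\operatorname{Im}z}$, $0\le t\le1$, satisfies $\iint_{Q^2}|F(b(x))-F(b(y))|\gtrsim\lambda|Q|^2$. Now use the triangle inequality.
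\end{proof}

Suppose next that $T$ has convolution kernel $K$. For $\varphi\in C_c^\infty(\cU)$ define a compactly supported distribution $\mu_\varphi$ on $\R^n$ and a linear operator $A_\varphi$ by
$$\langle\mu_\varphi,\psi\rangle=\langle K(u),\varphi(u)\psi(u_1)\rangle,\qquad A_\varphi f=\mu_\varphi*f.$$
Thus $\widehat{\mu_\varphi}(\xi)=\langle K,e^{-i\xi\cdot u_1}\varphi\rangle$. Like Janson \cite{J} and Chaffee \cite{Ch}, we separate variables by a Fourier series, but we expand the cutoff $\varphi$ instead of $1/K$.

\begin{lemma}\label{marginal}
The function $\widehat{\mu_\varphi}$ is bounded, so $A_\varphi$ is bounded on $L^2$. For every ball $X$ there are a constant $C$ and a bounded set $W$, both independent of $b$, such that
$$\|(A_\varphi)_b^kf\|_{L^r(X)}\le C|Q|^{1/r}\cN(b,Q)\|f\|_\infty$$
whenever $Q\supset W$, $f\in L^\infty$, and $b$ is bounded on $\{f\neq0\}$.
\end{lemma}

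\begin{proof}
Choose $\eps>0$ with $|u_1|\ge4\eps$ on $\supp\varphi$. By a finite covering we may assume that $X=B(x_0,\eps)$. Take $\eta_0\in C_c^\infty(B(x_0,2\eps))$ equal to $1$ on $X$, and let
$$\Phi(x,y)=\eta_0(x)\varphi(x-y_1,\dots,x-y_m).$$
On the support of $\Phi$ we have $|y_1-x_0|\ge2\eps$. So there are smooth functions $0\le\eta_i\le1$, $1\le i\le m$, with compact supports $S_i$, such that $\prod_i\eta_i(y_i)=1$ on $\supp\Phi$ and $S_1\cap\overline X=\emptyset$. Expand $\Phi$ in a Fourier series on a large cube. For $x\in X$ and all $y$ this gives
$$\varphi(x-y_1,\dots,x-y_m)=\sum_\nu a_\nu e^{i\nu_0\cdot x}\prod_{j=1}^m\eta_{j,\nu}(y_j),\qquad\eta_{j,\nu}(z)=\eta_j(z)e^{i\nu_j\cdot z},$$
where $\nu=(\nu_0,\dots,\nu_m)$ runs over a lattice and $a_\nu$ decreases rapidly. By \eqref{kernel}, for $f\in L^\infty$,
\begin{equation}\label{series}
A_\varphi f=\sum_\nu a_\nu e^{i\nu_0\cdot x}\,T(f\eta_{1,\nu},\eta_{2,\nu},\dots,\eta_{m,\nu})
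\end{equation}
as distributions on $X$. The interchange with $K$ is valid because the test functions in \eqref{kernel} have a common compact support in $\cU$ and their derivatives grow polynomially in $\nu$.

Regard $T$ as a map into $L^1(X)$, defined on the product of $L^\infty(S_1)$ and the Fr\'echet spaces of smooth functions supported in $S_2,\dots,S_m$. By \eqref{kernel} it has a closed graph in each variable. It is therefore separately continuous, and hence jointly continuous by the uniform boundedness principle. So for some $L$,
$$\|T(\vec f)\|_{L^1(X)}\le C\|f_1\|_\infty\prod_{i\ge2}\|f_i\|_{C^L}.$$
Thus \eqref{series} converges absolutely in $L^1(X)$, and $\|A_\varphi f\|_{L^1(X)}\le C\|f\|_\infty$. Taking $f(x)=e^{i\xi\cdot x}$ shows that $\widehat{\mu_\varphi}$ is bounded.

Applying \eqref{series} to the functions $b^jf$, we see that it holds a.e.\ on $X$ with $(A_\varphi)_b^k$ and $T_b^k$ in place of $A_\varphi$ and $T$. As $\sum|a_\nu|^r<\infty$, the estimate follows with $W=X\cup\bigcup_iS_i$.
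\end{proof}

The spanning condition enters in the next lemma. We use the classical consequence of Euler's identity that a homogeneous distribution is microlocally smooth at frequencies not orthogonal to the radial direction.

\begin{lemma}\label{rigid}
Let $K$ be as above, homogeneous and spanning. Suppose that $|g_\nu|\le1$ and that, for every $\varphi\in C_c^\infty(\cU)$,
$$h_\nu^\varphi:=[g_\nu,A_\varphi]1=\langle K,\varphi\rangle g_\nu-\mu_\varphi*g_\nu\longrightarrow0$$
locally in measure as $\nu\to\infty$. Then a subsequence of $(g_\nu)$ converges in $L^1_{\rm loc}$ to a constant.
\end{lemma}

\begin{proof}
Since $\mu_\varphi$ has compact support and bounded Fourier transform, the $L^2$ norms of $h_\nu^\varphi$ over unit balls are bounded, uniformly in the ball and in $\nu$. Hence $h_\nu^\varphi\to0$ in $L^{3/2}_{\rm loc}$.

Pass to a subsequence with a weak$^*$ limit $g\in L^\infty$. Then $\langle K,\varphi\rangle g=\mu_\varphi*g$, and the same is true of any mollification $G$ of $g$. That is,
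$$\big\langle K,\varphi(u)\,(G(x)-G(x-u_1))\big\rangle=0\qquad\text{for all $x$ and $\varphi$}.$$
A smooth function whose product with $K$ is zero vanishes on $\supp K$. This support is a cone, so $G(x)=G(x-tu_1)$ for all $x$, all $t>0$ and all $u\in\supp K$. Differentiating in $t$ gives $u_1\cdot\nabla G=0$. As $K$ is spanning, $G$ is constant, and therefore so is $g$. Subtracting this constant from $g_\nu$ does not change $h^\varphi_\nu$. We may thus assume that $|g_\nu|\le2$ and $g_\nu\to0$ weak$^*$, and we must prove strong convergence.

Choose $u^1,\dots,u^n\in\supp K$ whose first components form a basis of $\R^n$. For small $\eps>0$ the open cones $\Gamma_l=\{\xi:|\xi\cdot u_1^l|>2\eps|\xi|\}$ cover $\R^n\setminus\{0\}$. Choose $\varphi_l\in C_c^\infty(\cU\cap B(u^l,\eps))$ with $\langle K,\varphi_l\rangle=1$, and write $\mu_l=\mu_{\varphi_l}$. Then
$$|\xi\cdot u_1|\ge\eps|\xi|\qquad\text{for }\xi\in\Gamma_l,\ u\in\supp\varphi_l.$$

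Let $\cE=u\cdot\nabla_u$. Differentiating the homogeneity relation gives $\langle K,(\cE+\alpha)\psi\rangle=0$ for all test functions $\psi$. If $\xi\in\Gamma_l$ and $\supp\phi\subset\supp\varphi_l$, we may take $\psi=e^{-i\xi\cdot u_1}\phi/(i\xi\cdot u_1)$ and obtain
$$\langle K,e^{-i\xi\cdot u_1}\phi\rangle=\langle K,e^{-i\xi\cdot u_1}L_\xi\phi\rangle,\qquad L_\xi\phi=(\cE+\alpha)\Big(\frac{\phi}{i\xi\cdot u_1}\Big).$$
Each derivative of $L_\xi^j\varphi_l$ is $O(|\xi|^{-j})$, and $K$ has finite order near $\supp\varphi_l$. Hence $\widehat{\mu_l}$ decreases rapidly in $\Gamma_l$. So do its derivatives, which arise by multiplying $\varphi_l$ by monomials in $u_1$.

Take a smooth partition of unity $1=\kappa_0+\kappa_1+\dots+\kappa_n$ in which $\kappa_0$ has compact support and, for $l\ge1$, $\kappa_l$ is supported in $\Gamma_l$ and is homogeneous of degree zero for large $|\xi|$. Then $\widehat\Psi=\kappa_0+\sum_{l\ge1}\kappa_l\widehat{\mu_l}$ is a Schwartz function, and $1=\widehat\Psi+\sum_{l\ge1}\kappa_l(1-\widehat{\mu_l})$. Consequently
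$$g_\nu=\Psi*g_\nu+\sum_{l=1}^n\check\kappa_l*h_\nu^{\varphi_l}.$$
The first term tends to zero pointwise and boundedly. Each $\check\kappa_l$ is the sum of a compactly supported distribution and a Schwartz function. Convolution with the former is bounded on $L^{3/2}$ by Mikhlin's theorem, so its contribution tends to zero in $L^{3/2}_{\rm loc}$. The contribution of the latter tends to zero pointwise and boundedly, because $h_\nu^{\varphi_l}\to0$ in $L^1_{\rm loc}$ with uniform bounds on unit balls. Thus $g_\nu\to0$ in $L^1_{\rm loc}$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{local}]
\emph{Homogeneous kernels.} The quantity $\cN$ is determined by $K$, and \eqref{kernel} gives $\cN(b,x_0+tQ)=t^\alpha\cN(b(x_0+t\,\cdot),Q)$ for cubes $Q$ centered at the origin. Suppose that the proposition fails with $R=\nu$ and $C=\nu^{1+n/r}$ for every positive integer $\nu$. Let $Q_0$ be the unit cube centered at the origin. After translating, dilating and multiplying by constants, we have functions $b_\nu$ with
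$$\omega_\lambda(b_\nu;Q_0)=2,\qquad|\nu Q_0|^{1/r}\cN(b_\nu,\nu Q_0)\to0.$$
Let $g_\nu=F_\nu(b_\nu)$, with $F_\nu$ given by Lemma \ref{detect}.

Fix $\varphi$ and a ball $X$, and let $Y$ be a ball containing a neighborhood of $\overline X-\supp\mu_\varphi$. By Lemma \ref{marginal}, the hypothesis of Lemma \ref{transfer} holds for $A_\varphi$ and $b_\nu$, for large $\nu$, with constants $\delta_\nu\to0$. Apply that lemma to $f=\chi_Y$, let $\nu\to\infty$, and then let $\rho\to0$. We find that $[g_\nu,A_\varphi]1\to0$ in $L^r(X)$. By Lemma \ref{rigid}, a subsequence of $(g_\nu)$ tends to a constant in $L^1(Q_0)$. This contradicts the choice of $F_\nu$.

\emph{Non-degenerate kernels.} Given $y_1$ and $t$, take $w=(x_0,y_1,\dots,y_m)$ as in the definition. The size bound gives $d(w)\approx t$. There is $\eps>0$, independent of $y_1$ and $t$, such that $|K(w')-K(w)|\le\frac1{10}|K(w)|$ when each component of $w'$ is within $4\eps t$ of that of $w$. Choose a ball $X\subset B(x_0,4\eps t)$ of radius $\eps t$ at distance at least $2\eps t$ from $y_1$. For $i\ge2$ choose smooth $\phi_i$ with $\chi_{B(y_i,\eps t/2)}\le\phi_i\le\chi_{B(y_i,\eps t)}$. For bounded $f$ supported in $B(y_1,\eps t)$ and a.e.\ $x\in X$ we then have
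\begin{equation}\label{flat}
T(f,\phi_2,\dots,\phi_m)(x)=\tau t^{-n}\int a(x,y)f(y)\,dy,\qquad|a-1|\le\tfrac1{10},
\end{equation}
where $\tau=t^nK(w)\prod_{i\ge2}\int\phi_i$ satisfies $|\tau|\approx1$.

Let $y_1$ be the center of $Q$ and let $\eps t=\sqrt n\,\ell(Q)$, so that $|X|\approx|Q|$. The operator $Af(x)=\frac1{|Q|}\int_Qa(x,y)f(y)\,dy$ satisfies the hypothesis of Lemma \ref{transfer} with $Y=Q$, $\|A\|\lesssim1$ and $\delta\lesssim|Q|^{1/r}\cN(b,RQ)$ for a fixed large $R$. We may assume that $\omega_\lambda(b;Q)=2$. Take $F$ from Lemma \ref{detect}, and put $g=F(b)-F(b)_Q$ and $\sigma=\frac1{|Q|}\int_Q|g|\gtrsim1$.

As in \cite{GLW}, we compare two test functions. Choose $|f|\le1$ with $fg=|g|$. On $X$ we have $|A(gf)|\ge0.9\sigma$, $|Ag|\le0.1\sigma$, $0.9\le|A1|\le1.1$ and $|Af|\le1.1$. The identity
$$Af\cdot[g,A]1-A1\cdot[g,A]f=A1\cdot A(gf)-Af\cdot Ag$$
therefore gives $\sigma\le2\big(|[F(b),A]1|+|[F(b),A]f|\big)$ on $X$. By Lemma \ref{transfer}, $1\lesssim\rho+\rho^{-k}\cN(b,RQ)$ for all $\rho>0$. A small fixed $\rho$ yields $\cN(b,RQ)\gtrsim1$.
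\end{proof}

From now on $\lambda=2^{-n-3}$, and we write $\omega(Q)=\omega_\lambda(b;Q)$. To pass from local oscillations to norms we use Lerner's decomposition \cite{L}, in the form given in \cite{H2}. We include the short proof, since we will need a variant in Section 3. The Hardy--Littlewood maximal operator is denoted by $M$.

\begin{lemma}\label{lerner}
Let $M^\#_Qb=\sup_P\omega(P)\chi_P$, where $P$ runs over the dyadic subcubes of $Q$. There is $c_Q\in\CC$ such that $\|b-c_Q\|_{L^\gamma(Q)}\le C_{n,\gamma}\|M_Q^\#b\|_{L^\gamma(Q)}$ for $0<\gamma<\infty$.
\end{lemma}

\begin{proof}
For each $P$ choose $c_P$ so that $B_P=\{x\in P:|b-c_P|>\omega(P)\}$ has measure at most $\lambda|P|$. Select the maximal dyadic $P'\subset P$ with $|B_P\cap P'|>2\lambda|P'|$. They cover $B_P$ up to a null set and have total measure at most $|P|/2$. By maximality $|B_P\cap P'|\le2^{n+1}\lambda|P'|=|P'|/4$. So $P'$ has a point outside $B_P\cup B_{P'}$, and hence $|c_P-c_{P'}|\le\omega(P)+\omega(P')$.

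Start from $Q$ and repeat this selection. The resulting family $\mathcal S$ satisfies
$$|b-c_Q|\le2\sum_{P\in\mathcal S}\omega(P)\chi_P\quad\text{a.e.\ on }Q,$$
and the sets $P\setminus\bigcup P'$, $P\in\mathcal S$, are disjoint and have measure at least $|P|/2$. For $\gamma\le1$ the claim follows from $\sum_{\mathcal S}\omega(P)^\gamma|P|\le2\int_Q(M_Q^\#b)^\gamma$. For $\gamma>1$ it follows by duality from $\sum_{\mathcal S}\omega(P)\int_P|h|\le2\int_QM^\#_Qb\cdot Mh$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $K$ be spanning and fix $0<r<\min(1,q)$.

\emph{Parts (i) and (ii).} Kolmogorov's inequality gives $\cN(b,Q)\lesssim N|Q|^{1/p-1/q}$, even when $N$ is the weak type norm. By Proposition \ref{local}, $\omega(Q)^k\lesssim N\ell(Q)^\beta$. For $\beta\ge0$, Lemma \ref{lerner} then gives
$$\frac1{|Q|}\int_Q|b-c_Q|\lesssim N^{1/k}\ell(Q)^{\beta/k}.$$
This proves (i). For $\beta>0$ it implies (ii) by the Campanato--Meyers characterization of H\"older continuity \cite{M}.

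\emph{Part (iii).} For $l\in\mathbb Z$ let $\Omega_l$ be the union of the open cubes with $\omega(Q)^k>2^l$. We claim that
\begin{equation}\label{levels}
\sum_l2^{ls}|\Omega_l|\lesssim N^s.
\end{equation}
Take compact sets $E_l\subset\Omega_l$ for finitely many $l$. By Proposition \ref{local}, $E_l$ is covered by open cubes with $\cN(b,Q)>2^l/C$. Vitali's lemma gives a finite disjoint family $\mathcal Q_l$ of such cubes whose union $U_l$ satisfies $|E_l|\le3^n|U_l|$. For each pair $\iota=(l,Q)$ with $Q\in\mathcal Q_l$, choose a tuple that witnesses the lower bound on $\cN(b,Q)$ and multiply its $i$-th entry by $2^{ls/p_i}$. Since $1+\frac sp=\frac sq$, we obtain $\vec f^{\,\iota}\in\cF_b$ with
$$|f_i^\iota|\le2^{ls/p_i}\chi_Q,\qquad\Big(\frac1{|Q|}\int_Q|T_b^k(\vec f^{\,\iota})|^r\Big)^{1/r}\gtrsim2^{ls/q}.$$

Put $H=\max_l2^{ls}\chi_{U_l}$ and $G=\max_\iota|T_b^k(\vec f^{\,\iota})|$. Then $H^{1/q}\lesssim(MG^r)^{1/r}$, and summing a geometric series gives $\sum_\iota|f_i^\iota|\lesssim H^{1/p_i}$. By the maximal theorem on $L^{q/r}$ and Lemma \ref{signs},
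$$\|H\|_1^{1/q}\lesssim\|G\|_q\lesssim N\|H\|_1^{1/p}.$$
As $\|H\|_1$ is finite, it follows that $\sum_l2^{ls}|E_l|\lesssim\|H\|_1\lesssim N^s$. This proves \eqref{levels}.

Lemma \ref{lerner} and \eqref{levels} give $\|b-c_Q\|_{L^{ks}(Q)}\lesssim N^{1/k}$ for every cube $Q$. For $Q_j=[-2^j,2^j)^n$ and $j'>j$ we deduce $|c_{Q_j}-c_{Q_{j'}}|\lesssim N^{1/k}|Q_j|^{-1/(ks)}$. So $c_{Q_j}$ has a limit $c$, and (iii) follows from Fatou's lemma.

\emph{The converse.} If $K$ is not spanning, there is a unit vector $e$ with $e\cdot u_1=0$ on $\supp K$. Let $b(x)=\lfloor e\cdot x\rfloor$. This differs from a nonzero linear function by a bounded one, so it is not in BMO. By linearity it suffices to show that $T_b^k(\vec f)=0$ when $f_1$ is supported in a slab $\Sigma=\{l\le e\cdot x\le l+1\}$, $l\in\mathbb Z$. In that case $T_b^k(\vec f)=(b-l)^kT(\vec f)$, which vanishes a.e.\ on $\Sigma$. If $h\in C_c^\infty(\R^n\setminus\Sigma)$, the test function in \eqref{kernel} vanishes near $\{e\cdot u_1=0\}$. Hence $T(\vec f)=0$ a.e.\ outside $\Sigma$.
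\end{proof}

\begin{proof}[Proof of Theorem \ref{second}]
The proofs of (i)--(iii) used the kernel only through Proposition \ref{local}, which applies in both cases. Now assume \eqref{threshold} and $N<\infty$, and put $\theta=\sum_{i\ge2}1/p_i$. Since $p_1>1$ we have $q<p$, so by (iii) we may assume that $b\in L^{ks}$. Suppose that $b$ is not zero a.e. Then there are $z_0\ne0$ and a bounded set $E$ of positive measure on which $|b-z_0|\le|z_0|/4$. The complement of
$$Z=\{x\notin\overline E:|b(x)|\le|z_0|/2\}$$
has finite measure.

For $\vec g=(g_2,\dots,g_m)$ define $S(\vec g)=\chi_ZT(\chi_E,\vec g)$. When $m=1$ this is a single function. Expanding $(b(x)-b(y_1))^{-k}$ under the integral, in a series that converges uniformly for $x\in Z$ and $y_1\in E$, we get
$$S(\vec g)=\sum_{l\ge0}\binom{k+l-1}l\chi_Z\,(b-z_0)^{-k-l}\,T_b^k\big((b-z_0)^l\chi_E,\vec g\big).$$
The $l$-th term has $L^q$ quasi-norm at most $C\binom{k+l-1}l2^{-l}\prod_{i\ge2}\|g_i\|_{p_i}$. Hence $S$ is bounded from $L^{p_2}\times\dots\times L^{p_m}$ to $L^q$. Here and in the rest of this proof, $c$ and $C$ may depend on $b$ and $E$.

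We claim that for all large $t$ there are smooth functions $|\phi_i^t|\le\chi_{B(0,Ct)}$ and a set $X_t\subset\{ct\le|x|\le Ct\}$ such that
\begin{equation}\label{tail}
|X_t|\ge ct^n,\qquad|T(\chi_E,\vec\phi^{\,t})|\ge ct^{-n}\ \text{ on }X_t.
\end{equation}
In case (b) this follows from \eqref{flat} with $y_1=0$. In case (a), since $K\ne0$, there are $\phi_i\in C_c^\infty$ with $|\phi_i|\le1$ for which
$$G(x)=\int K(x,v_2,\dots,v_m)\prod_{i\ge2}\phi_i(x-v_i)\,dv$$
is not zero a.e. Put $\phi_i^t=\phi_i(\cdot/t)$. By homogeneity and the continuity of translations in $L^1_{\rm loc}$,
$$t^nT(\chi_E,\vec\phi^{\,t})(tx)=\int_E\int K(x-y/t,v)\prod_{i\ge2}\phi_i(x-v_i)\,dv\,dy\longrightarrow|E|\,G(x)$$
in $L^1_{\rm loc}(\R^n\setminus\{0\})$ as $t\to\infty$. This proves \eqref{tail}. Since $|\R^n\setminus Z|<\infty$, we may also assume that $X_t\subset Z$.

Let $1\le t_1<t_2<\cdots$ be a geometric sequence, with first term and ratio so large that the sets $X_{t_l}$ are defined and disjoint. Put $g_i^l=t_l^{-n/p_i}\phi_i^{t_l}$. Then
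$$\Big(\sum_{l=1}^L|g_i^l|\Big)^{p_i}\le C\max_{l\le L}t_l^{-n}\chi_{B(0,Ct_l)},\qquad\text{so}\qquad\Big\|\sum_{l=1}^L|g_i^l|\Big\|_{p_i}\le CL^{1/p_i}.$$
Lemma \ref{signs} and \eqref{tail} now give
$$\sum_{l=1}^Lt_l^{\,n(1-q(1+\theta))}\le CL^{q\theta}\qquad\text{for all }L.$$
By \eqref{threshold} the left side is at least $L$, while $q\theta<1$. This is a contradiction.
\end{proof}

\section{Corollaries and closing remarks}

For the converse implications we quote three known bounds. They are due, in order, to Grafakos and Torres \cite{GT}, to Lerner, Ombrosi, P\'erez, Torres and Trujillo-Gonz\'alez \cite{LOPTT}, and to Kenig and Stein \cite{KS}. Calder\'on--Zygmund operators are understood as in \cite{GT,Ch}. Their kernels automatically satisfy the first two conditions in the definition of a non-degenerate kernel.

\begin{proposition}\label{known}
Let $T$ be an $m$-linear Calder\'on--Zygmund operator and let $1<p_1,\dots,p_m<\infty$. Then $T$ is bounded from $L^{p_1}\times\dots\times L^{p_m}$ to $L^p$. So is $[b,T]_1$, with norm at most $C\|b\|_*$. If $\beta>0$ and $\frac1q=\frac1p-\frac\beta n>0$, the operator $I_\beta$ with kernel $d(w)^{\beta-mn}$ is bounded from the same product to $L^q$.
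\end{proposition}

With Theorem \ref{second} this gives a classification for every finite target exponent.

\begin{corollary}\label{cz}
Let $T$ be an $m$-linear Calder\'on--Zygmund operator with a non-degenerate kernel. Let $1<p_1,\dots,p_m<\infty$, $0<q<\infty$ and $\beta=\frac np-\frac nq$. For measurable $b:\R^n\to\CC$, the commutator $[b,T]_1$ is bounded from $L^{p_1}\times\dots\times L^{p_m}$ to $L^q$ if and only if
$$\begin{cases}
b\text{ is constant},&\text{when }\beta>1,\\
b\in\dot C^{0,\beta},&\text{when }0<\beta\le1,\\
b\in\mathrm{BMO},&\text{when }\beta=0,\\
b\in L^{n/|\beta|}+\CC,&\text{when }-n/p_1'<\beta<0,\\
b\text{ is constant},&\text{when }\beta\le-n/p_1'.
\end{cases}$$
In the three middle cases its norm is comparable to the corresponding seminorm of $b$.
\end{corollary}

\begin{proof}
Necessity is Theorem \ref{second}, since \eqref{threshold} means $\beta\le-n/p_1'$. Sufficiency for $\beta=0$ is part of Proposition \ref{known}. In the fourth case let $s=n/|\beta|$ and assume that $b\in L^s$. Then $\frac1s+\frac1{p_1}<1$, so H\"older's inequality and the boundedness of $T$ control $bT(\vec f)$ and $T(bf_1,f_2,\dots,f_m)$ separately.

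In the second case, tile $\R^n$ by cubes $P$ of side $\eps$, and on each $P$ split every $f_i$ into its parts inside and outside $3P$. The terms with at least one outer part are given by the kernel, so their sum is at most $C\|b\|_{\dot C^{0,\beta}}I_\beta(|f_1|,\dots,|f_m|)$. In the remaining term, subtract from $b$ its value at the center of $P$. As $T$ maps $L^{2m}\times\dots\times L^{2m}$ to $L^2$, this term has $L^2(P)$ norm $O(\eps^\beta|P|^{1/2})$. Letting $\eps\to0$ gives $|[b,T]_1(\vec f)|\le C\|b\|_{\dot C^{0,\beta}}I_\beta(|f_1|,\dots,|f_m|)$ a.e., and Proposition \ref{known} applies.
\end{proof}

Next let $T_\sigma$ be the $m$-linear Fourier multiplier with symbol $\sigma\in L^\infty((\R^n)^m)$. It is defined on $\cF$, because $\|T_\sigma(\vec f)\|_2\le C\|\sigma\|_\infty\|f_1\|_2\prod_{i\ge2}\|\hat f_i\|_1$ by Plancherel's theorem and Minkowski's inequality.

\begin{corollary}\label{mult}
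Let $\sigma\in L^\infty$ be homogeneous of degree zero, let $T=T_\sigma$, and let $q=p$. The estimate $\|b\|_*^k\lesssim N$ holds for all $b$ if and only if there is no $e\in\R^n\setminus\{0\}$ such that $\sigma$ is invariant under all translations $\xi_1\mapsto\xi_1+te$, $t\in\R$.
\end{corollary}

\begin{proof}
The convolution kernel is the restriction of $\check\sigma$ to $\cU$, and it is homogeneous of degree $-mn$. It fails to be spanning exactly when $\check\sigma$ is supported in a hyperplane $\{e\cdot u_1=0\}$. In that case $(e\cdot u_1)^L\check\sigma=0$ for some $L$, since tempered distributions have finite order. Thus $(e\cdot\nabla_{\xi_1})^L\sigma=0$. Bounded polynomials are constant, so mollifying shows that $e\cdot\nabla_{\xi_1}\sigma=0$. Conversely, this last equation gives $(e\cdot u_1)\check\sigma=0$. Now apply Theorem \ref{main}.
\end{proof}

The argument does not depend on the dilations being isotropic. Let $a_1,\dots,a_n\ge1$, $|a|=\sum a_l$ and $\delta_tx=(t^{a_1}x_1,\dots,t^{a_n}x_n)$, and let $\delta_t$ act on each component of $u\in\cU$. Define $\|b\|_{*,a}$ like $\|b\|_*$, using the boxes $x+\delta_tQ_0$ in place of cubes.

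\begin{corollary}\label{aniso}
Let $T$ have a convolution kernel with $\langle K,\varphi\circ\delta_{1/t}\rangle=t^\alpha\langle K,\varphi\rangle$ for all $t>0$, and let $\frac1p-\frac1q=\frac\alpha{|a|}$. Then $\|b\|_{*,a}^k\lesssim N$ for all measurable $b$ if and only if $K$ is spanning.
\end{corollary}

\begin{proof}
The counterexample and Lemmas \ref{signs}--\ref{marginal} use neither homogeneity nor the shape of $Q$. In Lemma \ref{rigid}, let $D=\operatorname{diag}(a_1,\dots,a_n)$ and $\cE=\sum_iDu_i\cdot\nabla_{u_i}$. Differentiating $G(x)=G(x-\delta_tu_1)$ gives $Du_1\cdot\nabla G=0$. The vectors $Du_1$, $u\in\supp K$, still span, so $G$ is constant. The rest of that proof holds with $\xi\cdot Du_1^l$ in the definition of $\Gamma_l$, with $\xi\cdot Du_1$ in the denominators, and with $\varphi_l$ supported in $B(u^l,\eps/\|D\|)$. The proof of Proposition \ref{local}, with $\delta_\nu Q_0$ in place of $\nu Q_0$, and Kolmogorov's inequality now give $\omega_\lambda(b;Q)^k\le C_\lambda N$ for all boxes $Q$ and all $0<\lambda<1$.

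In Lemma \ref{lerner}, form generation $j$ by cutting the $l$-th side of $Q$ into $2^{\lfloor ja_l\rfloor}$ equal parts. Each rectangle has at most $2^{|a|+n}$ children, so the proof for $\gamma=1$ works with $\lambda=2^{-|a|-n-3}$. Each rectangle $P$ lies in a box $\widetilde P$ with $|\widetilde P|\le C|P|$. Hence $\omega_\lambda(b;P)\le\omega_{\lambda/C}(b;\widetilde P)\lesssim N^{1/k}$, and the estimate follows.
\end{proof}

A monomial curve with distinct exponents spans $\R^n$. Corollary \ref{aniso} therefore contains the BMO lower bounds of \cite{O2,LMO,LZ} for Hilbert transforms along such curves, and extends them to commutators of every order.

We end with what is not proved here. The constants in Theorem \ref{main} come from a compactness argument, so we have no explicit bound for them in terms of $K$. For general spanning kernels the theorem gives necessary conditions only, and we do not determine when they are sufficient. Finally, the threshold \eqref{threshold} is established only for kernels that are functions, because the tail estimate \eqref{tail} can fail when $K$ is carried by a null set.

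\end{document}
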